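\documentclass[reqno,centertags,12pt]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\bb}{\mathbb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ca}{\mathrm{Cap}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cP}{\mathcal P}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Lower bounds for weighted Widom factors by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the lower bounds of Alpan and Zinchenko for weighted Chebyshev and orthogonal polynomials on compact subsets of the real line, including the cases of equality. All of them come from one identity for the logarithmic integral of a polynomial. Its average against the arcsine law gives the $L^\infty$ bounds, and its average against the Marchenko--Pastur law gives the $L^2$ bounds. No covering map, Hardy space, or minorant of the weight is needed. The same argument proves the asymptotic Chebyshev bound for every bounded weight on every non-polar compact real set, as Alpan and Zinchenko conjectured, and improves their $L^2$ bound for rational weights.
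\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $K\subset\bb R$ is a compact set with logarithmic capacity $\ca(K)>0$ and equilibrium measure $\mu_K$. We write the potential of a compactly supported measure $\nu$ and the Green function of $K$ as
\begin{equation}\label{pot}
  U_\nu(z)=\int\log|z-s|\,d\nu(s),\qquad
  g_K(z)=U_{\mu_K}(z)-\log\ca(K),\qquad z\in\bb C.
\end{equation}
Frostman's theorem \cite[Theorem~3.3.4]{Ran95} says that $g_K\ge0$ on $\bb C$ and that $g_K=0$ on $K$ outside a polar set, which in particular has zero length. By the minimum principle, $g_K>0$ off $\supp(\mu_K)$. The zeros of $g_K$ are the regular points of $K$, so $\supp(\mu_K)=K$ when $K$ is regular. These are the only facts about general sets that we use.

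A \emph{weight} is a Borel function $w:K\to[0,\infty)$ that is positive at infinitely many points. Let $\cP_n$ be the set of real monic polynomials of degree $n$ and let $\|\cdot\|_K$ be the supremum norm on $K$. For bounded and for $\mu_K$-integrable weights, respectively, the \emph{Widom factors} are
\begin{equation}
  W_{\infty,n}(K,w)=\min_{P\in\cP_n}\frac{\|wP\|_K}{\ca(K)^n},\qquad
  W_{2,n}(K,w)=\min_{P\in\cP_n}\frac{\|P\|_{L^2(w\,d\mu_K)}}{\ca(K)^n}.
\end{equation}
Allowing complex coefficients changes nothing, since $|\Re P|\le|P|$ on $\bb R$. The first minimum is attained only at the weighted Chebyshev polynomial $T_{n,w}$ (see \cite{NSZ21}). The second, if $w\,d\mu_K\ne0$, is attained only at the monic orthogonal polynomial $P_n$. Both Widom factors are compared with the \emph{Szeg\H{o} factor}
\begin{equation}
  S(K,w)=\exp\biggl[\int\log w\,d\mu_K\biggr].
\end{equation}

The inequalities $W_{\infty,n}(K,w)\ge S(K,w)$ and $[W_{2,n}(K,w)]^2\ge S(K,w)$ always hold \cite{NSZ21,Alp19,AZ20}. For $w=1$ the right-hand sides can be doubled \cite{Sch08,AZ20}. This raises the question of which weights satisfy
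\begin{equation}\label{fixed}
  W_{\infty,n}(K,w)\ge2S(K,w),\qquad [W_{2,n}(K,w)]^2\ge2S(K,w)
\end{equation}
for a given $n$, and which satisfy the asymptotic versions
\begin{align}
  \liminf_{n\to\infty}W_{\infty,n}(K,w)&\ge2S(K,w),\label{asy-inf}\\
  \liminf_{n\to\infty}[W_{2,n}(K,w)]^2&\ge2S(K,w).\label{asy-2}
\end{align}
On finite gap sets, Widom \cite{Wid69} obtained \eqref{asy-2}, and also \eqref{asy-inf} for Riemann integrable weights with a positive lower bound.

\smallskip

Alpan and Zinchenko \cite{AZ24} answered these questions in three main theorems, each with its own method.
\begin{enumerate}[(i)]
\item In \cite[Theorem~2.3]{AZ24} they bound $W_{\infty,n}$ from below for square roots of rational functions and characterize equality in \eqref{fixed}. The proof computes the capacity of a rational preimage of an interval by means of Green functions with finite poles, and compares this preimage with $K$.
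\item In \cite[Theorem~3.4]{AZ24} they prove \eqref{asy-inf} on finite gap sets for a class of Riemann integrable weights with zeros. The main step is to construct an infinite product of rational factors lying below the weight. As an application they extend Bernstein's asymptotics \cite{Ber31} on an interval \cite[Theorem~3.5]{AZ24}.
\item In \cite[Theorem~4.2]{AZ24} they prove \eqref{asy-2} in general and, for rational weights on regular sets, a bound of fixed degree with its case of equality. The proof lifts the problem to the disk by the universal covering map and uses Hardy spaces and inner-outer factorization.
\end{enumerate}
They also conjecture that \eqref{asy-inf} holds for every $K$ and every bounded weight \cite[Conjecture~1.1]{AZ24}.

Christiansen, Simon, and Zinchenko \cite[Theorem~3.1]{CSZ25} later proved \eqref{asy-inf} on general $K$ for almost everywhere continuous weights that dominate the modulus of a nonzero polynomial. Their proof rests on the alternation theorem and does not reach the zeros of infinite order allowed in (ii). They list \eqref{asy-inf} as open even for continuous weights. The recent bounds of \cite{DZ26,AZ26} account for isolated points of $K$; the first is unweighted and the second lacks the factor $2$.

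\smallskip

We prove (i), (ii), and (iii) by a single argument, in Theorems~\ref{thm-cheb}, \ref{thm-conj}, and~\ref{thm-op}. It starts from the identity behind the undoubled bounds. If $F$ is a polynomial of degree $N$ with leading coefficient $c$ and zeros $z_1,\dots,z_N$, then \eqref{pot} gives
\begin{equation}\label{basic}
  \int\log|F|\,d\mu_K=\log\bigl[|c|\,\ca(K)^N\bigr]+G(F),\qquad
  G(F):=\sum_{j=1}^Ng_K(z_j)\ge0.
\end{equation}
We apply \eqref{basic} to a whole family of polynomials with the same leading term, and average. For example, if $P\in\cP_n$, then $\int\log|P^2-s|\,d\mu_K\ge2n\log\ca(K)$ for every $s$. The average of the left-hand side over the arcsine law on $[0,\|P\|_K^2]$ is $\log(\|P\|_K^2/4)$, and hence $\|P\|_K\ge2\,\ca(K)^n$.

The averaged inequality is stable under perturbations of $\log w$ that are small in $L^1(\mu_K)$. Thus the weight need not be approximated from below, and Theorem~\ref{thm-conj} establishes the full conjecture, of which we know no earlier proof. Changing the averaging measure gives the $L^2$ results.

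Section~2 contains the averaged identity and the Chebyshev bounds of fixed degree. Section~3 treats \eqref{asy-inf} and Bernstein's asymptotics, and Section~4 treats orthogonal polynomials. No result of \cite{AZ24} is used in the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds in the $L^\infty$ case}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a rational function $R\not\equiv0$ \emph{admissible} if it is finite and non-negative on $K$. Write $R=A/B$ in lowest terms and put
\begin{equation}
  d(R)=\deg B-\deg A,\qquad q(R)=e^{-G(A)}\in(0,1].
\end{equation}
Thus $q(R)=1$ exactly when all zeros of $R$ are regular points of $K$. Preimages under rational functions are taken in $\bb C$.

\begin{lemma}\label{lem-avg}
Let $R=A/B$ be admissible, $2n>d(R)$, and $P\in\cP_n$. Set
\[
  \kappa=q(R)\,S(K,R)\,\ca(K)^{2n},\qquad \Gamma(s)=G(AP^2-sB)\ge0.
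\]
\begin{enumerate}[$(a)$]
\item For every $t>0$ and every compactly supported probability measure $\nu$ on $\bb R$,
\begin{equation}\label{avg}
  \int U_\nu\bigl(RP^2/t\bigr)\,d\mu_K=\log\frac{\kappa}{t}+\int\Gamma(st)\,d\nu(s).
\end{equation}
\item Let $M>0$. Then $\Gamma=0$ a.e.\ on $[0,M]$ if and only if $P$ and $B$ have no common zero and $(RP^2)^{-1}([0,M])\subset K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $2n>d(R)$, the polynomials $AP^2-sB$ and $AP^2$ have the same leading term. Applying \eqref{basic} to $AP^2-sB$ and to $A$, we get
\[
  \int\log|AP^2-sB|\,d\mu_K=\int\log|A|\,d\mu_K+\log\bigl[q(R)\,\ca(K)^{2n}\bigr]+\Gamma(s).
\]
Subtracting $\int\log|B|\,d\mu_K$ gives $\int\log|RP^2-s|\,d\mu_K=\log\kappa+\Gamma(s)$. Now replace $s$ by $st$, subtract $\log t$, and integrate against $d\nu(s)$. The integrand is bounded above, so the order of integration may be changed.

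(b) We claim that both conditions are equivalent to the following one: for every $s\in[0,M]$, all zeros of $AP^2-sB$ lie in $K$. For the second condition this is clear, since these zeros are the solutions of $RP^2=s$ together with the common zeros of $P$ and $B$, and $B$ has no zeros on $K$.

If $\Gamma=0$ a.e.\ on $[0,M]$, then the zeros lie in $K$ for a.e.\ $s\in[0,M]$, because $g_K>0$ off $K$. By continuity of the zeros, they do so for all such $s$. Conversely, if the zeros lie in $K$, then $\Gamma(s)>0$ only when $s$ belongs to the image of the null set $\{x\in K:g_K(x)>0\}$ under $RP^2$. This image is null because $RP^2$ is Lipschitz on $K$.
\end{proof}

Part (b) is needed only for the cases of equality. Our first choice of $\nu$ is the arcsine law $\sigma$ on $[0,4]$. It is the equilibrium measure of an interval of capacity one, so its potential is continuous and vanishes on that interval:
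\begin{equation}\label{arcsine}
  d\sigma(s)=\frac{ds}{\pi\sqrt{s(4-s)}},\qquad U_\sigma(y)=0\quad\text{for }0\le y\le4.
\end{equation}

\begin{theorem}\label{thm-cheb}
Let $R=A/B$ be admissible, $w=\sqrt R$, and $2n>d(R)$. Then
\begin{equation}\label{cheb}
  W_{\infty,n}(K,w)\ge2\sqrt{q(R)}\,S(K,w).
\end{equation}
In particular, $W_{\infty,n}(K,w)\ge2S(K,w)$ if the zeros of $R$ are regular points of $K$. Equality holds in \eqref{cheb} if and only if some polynomial $Q_n$ of degree $n$ satisfies
\begin{equation}\label{preimage}
  K=(RQ_n^2)^{-1}([0,1]),\qquad Q_n\text{ and }B\text{ have no common zero}.
\end{equation}
Any such $Q_n$ is a real multiple of $T_{n,w}$.
\end{theorem}

\begin{proof}
Let $P\in\cP_n$ and $M=\|RP^2\|_K$. Take $\nu=\sigma$ and $t=M/4$ in \eqref{avg}. The left-hand side vanishes by \eqref{arcsine}, so
\begin{equation}\label{exact}
  \|wP\|_K^2=M=4\kappa\exp\biggl[\int\Gamma(sM/4)\,d\sigma(s)\biggr]\ge4\kappa.
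\end{equation}
This is \eqref{cheb}.

We always have $K\subset(RP^2)^{-1}([0,M])$. So by Lemma~\ref{lem-avg}(b), $M=4\kappa$ if and only if $P/\sqrt M$ satisfies \eqref{preimage}. Taking $P=T_{n,w}$ shows that equality in \eqref{cheb} implies \eqref{preimage}.

Conversely, let $Q_n$ satisfy \eqref{preimage}. It is real at infinitely many real points, so $Q_n=rP$ with $r\in\bb R\setminus\{0\}$ and $P\in\cP_n$. The function $RQ_n^2$ has a pole at infinity, so it takes the value $1$ in $\bb C$, necessarily on $K$. Hence $M=r^{-2}$ and $P/\sqrt M=\pm Q_n$. It follows that $M=4\kappa$, so $P=T_{n,w}$ and \eqref{cheb} is an equality.
\end{proof}

\begin{corollary}\label{cor-cheb}
Suppose admissible functions $R_k$ decrease on $K$ to a weight $\rho$, and that $d(R_k)<2n$ and $q(R_k)\ge q_0\ge0$ for all $k$. Then $w=\sqrt\rho$ satisfies
\[
  W_{\infty,n}(K,w)\ge2\sqrt{q_0}\,S(K,w).
\]
\end{corollary}

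\begin{proof}
Let $P\in\cP_n$ and $m=4q_0S(K,\rho)\ca(K)^{2n}$. The compact sets $\{x\in K:R_k(x)P(x)^2\ge m\}$ decrease with $k$. They are non-empty by \eqref{exact}, since $S(K,R_k)\ge S(K,\rho)$. At a common point of these sets, $\rho P^2\ge m$.
\end{proof}

\begin{remark}\label{rem-prod}
\begin{enumerate}[(a)]
\item Consider a weight
\begin{equation}\label{product}
  w(x)=|R_0(x)|\prod_{j=1}^\infty\Bigl|\frac{x-a_j}{x-b_j}\Bigr|,
\end{equation}
where $R_0$ is rational, no pole lies on $K$, and each factor of the infinite product is at most $1$ on $K$. Let $\Sigma$ be the sum of $g_K$ over the $a_j$ and the zeros of $R_0$. Since $|x-a|^2=(x-a)(x-\bar a)$ and $g_K(\bar a)=g_K(a)$, the corollary applies to the squares of the partial products with $q_0=e^{-2\Sigma}$. Thus $W_{\infty,n}(K,w)\ge2e^{-\Sigma}S(K,w)$ for $n>d(R_0)$. The case $\Sigma=0$ contains the bounds for rational product weights in \cite[Theorems~2.6 and~2.10]{AZ24}.

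\item For $R=1$ and $P=T_{n,1}$, identity \eqref{exact} is a form of the known formula $W_{\infty,n}(K,1)=2\exp[n\int g_K\,d\mu_L]$, where $L=(P^2)^{-1}([0,M])$; see \cite{CSYZ19} and \cite[Section~2.3]{DZ26}. What we gain from \eqref{avg} is that $\nu$ and $t$ are free. In particular, $RP^2/t$ need not map $K$ into the support of $\nu$.
\end{enumerate}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asymptotic lower bounds in the $L^\infty$ case}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now pass from rational to arbitrary weights. Approximation by reciprocals of polynomials goes back to Bernstein \cite{Ber31} and is used, with one-sided approximants, in \cite{AZ24,CSZ25}. Here approximation in the mean is enough.

\begin{lemma}\label{lem-asy}
Let $\rho$ be a weight with $\log\rho\in L^1(\mu_K)$. Let $\nu$ be a compactly supported probability measure on $\bb R$ whose potential is finite and continuous. Given $\eps>0$, there is $N$ such that for all $n>N$, $P\in\cP_n$, and $t>0$,
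\begin{equation}\label{avg-asy}
  \int U_\nu\bigl(\rho P^2/t\bigr)\,d\mu_K\ge\log\frac{S(K,\rho)\,\ca(K)^{2n}}{t}-\eps.
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $u\mapsto U_\nu(e^u)$ has a finite limit at $-\infty$ and equals $u+o(1)$ at $+\infty$, so it is uniformly continuous. Choose $\delta>0$ so that it varies by at most $\eps/2$ on intervals of length $\delta$. Then, with $C=\eps/(2\delta)$,
\begin{equation}\label{modulus}
  |U_\nu(\lambda y)-U_\nu(y)|\le\frac\eps2+C|\log\lambda|,\qquad y\ge0,\ \lambda>0.
\end{equation}
Approximate $-\log\rho$ in $L^1(\mu_K)$ by a continuous function $\varphi$, and then approximate $e^\varphi$ uniformly on $K$ by a real polynomial. This gives a polynomial $B$, positive on $K$, with
\[
  \eta:=\int|\log(\rho B)|\,d\mu_K\le\frac{\eps}{2(C+1)}.
\]
The function $R=1/B$ is admissible and $q(R)=1$. For $2n>\deg B$, we use \eqref{modulus} with $\lambda=\rho B$ and then \eqref{avg} to get
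\begin{align*}
  \int U_\nu\bigl(\rho P^2/t\bigr)\,d\mu_K
  &\ge\int U_\nu\bigl(RP^2/t\bigr)\,d\mu_K-\frac\eps2-C\eta\\
  &\ge\log\frac{S(K,R)\,\ca(K)^{2n}}{t}-\frac\eps2-C\eta.
\end{align*}
Since $\log S(K,R)\ge\log S(K,\rho)-\eta$, this proves \eqref{avg-asy}.
\end{proof}

The next theorem contains \cite[Theorem~3.4]{AZ24} and proves \cite[Conjecture~1.1]{AZ24}.

\begin{theorem}\label{thm-conj}
For every non-polar compact set $K\subset\bb R$ and every bounded weight $w$ on $K$,
\[
  \liminf_{n\to\infty}W_{\infty,n}(K,w)\ge2S(K,w).
\]
\end{theorem}

\begin{proof}
We may assume $S(K,w)>0$, so that $\log w\in L^1(\mu_K)$. In \eqref{avg-asy} take $\rho=w^2$, $\nu=\sigma$, $P=T_{n,w}$, and $t=\|wP\|_K^2/4$. The left-hand side vanishes by \eqref{arcsine}. Hence $W_{\infty,n}(K,w)\ge2e^{-\eps/2}S(K,w)$ for all $n>N$.
\end{proof}

On an interval the matching upper bound is known \cite{Wid69}, \cite[Theorem~3.2]{CSZ25}. For completeness we include its proof, which uses the classical trial polynomials of Chebyshev and Markov (see \cite[Appendix~A]{Ach56}). Write $\hat w(x)=\inf_{r>0}\sup\{w(y):y\in K,\ |y-x|<r\}$ for the upper semi-continuous envelope of $w$.

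\begin{theorem}\label{thm-bern}
For every bounded weight $w$ on a compact interval $K$,
\[
  \lim_{n\to\infty}W_{\infty,n}(K,w)=2S(K,\hat w).
\]
In particular, the limit is $2S(K,w)$ for every Riemann integrable weight.
\end{theorem}

\begin{proof}
Polynomials are continuous, so $\|wP\|_K=\|\hat wP\|_K$. The lower bound therefore follows from Theorem~\ref{thm-conj} applied to $\hat w$.

For the upper bound we may take $K=[-1,1]$. Let $B$ be a polynomial of degree $m$ that is positive on $K$. By the Fej\'er--Riesz theorem, $B(\cos\theta)=|h(e^{i\theta})|^2$ for a real polynomial $h$ of degree $m$ with no zeros in the closed unit disk. The mean value property of $\log|h|$ gives $h(0)^2=S(K,B)$. For $n>m$, the formula
\[
  Q(\cos\theta)=\Re\bigl[e^{-in\theta}h(e^{i\theta})^2\bigr]
\]
defines a polynomial $Q$ of degree $n$ with leading coefficient $2^{n-1}h(0)^2$ and with $|Q|\le B$ on $K$. As $\ca(K)=1/2$, we obtain $W_{\infty,n}(K,1/B)\le2S(K,1/B)$.

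Now choose continuous functions $v_k>0$ decreasing to $\hat w$, and polynomials $B_k$ with $v_k\le1/B_k\le(1+1/k)v_k$ on $K$. Since $w\le1/B_k$,
\[
  \limsup_{n\to\infty}W_{\infty,n}(K,w)\le2(1+1/k)\,S(K,v_k).
\]
The right-hand side tends to $2S(K,\hat w)$ by monotone convergence. Finally, a Riemann integrable $w$ is continuous a.e., and hence equals $\hat w$ a.e.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds in the $L^2$ case}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To estimate the mean of $wP^2$ instead of its maximum, we need a potential that lies below a linear function. For $0<q\le1$, put $\alpha=(1-q)^2$ and $\beta=(1+q)^2$, and let
\begin{equation}
  d\tau_q(s)=\frac{\sqrt{(\beta-s)(s-\alpha)}}{2\pi q^2s}\,ds,\qquad \alpha<s<\beta,
\end{equation}
be the Marchenko--Pastur law \cite{MP67}. The next lemma is classical: it is the variational condition for the equilibrium measure in a Laguerre external field (see \cite{ST97}). Integrating an inequality of this shape to bound a mean from below is the auxiliary function method, used by Smyth and Serre in the trace problem for algebraic integers (see \cite{Smi24}).

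\begin{lemma}\label{lem-mp}
The measure $\tau_q$ has mass one and a finite continuous potential. For $y>0$,
\begin{equation}\label{mp}
  y\ge1+q^2+(1-q^2)\log y+2q^2\bigl[U_{\tau_q}(y)-\log q\bigr],
\end{equation}
with equality if and only if $y\in[\alpha,\beta]$. In particular, for $y\ge0$,
\begin{equation}\label{mp1}
  U_{\tau_1}(y)\le\frac y2-1,\quad\text{with equality if and only if }y\le4.
\end{equation}
\end{lemma}

\begin{proof}
The density lies in $L^{3/2}(ds)$, so the potential is finite and continuous on $\bb C$. Take the branch of $\sqrt{(z-\alpha)(z-\beta)}$ off $[\alpha,\beta]$ that behaves like $z$ at infinity. Then
\begin{equation}\label{cauchy}
  2q^2\int\frac{d\tau_q(s)}{z-s}=1-\frac{1-q^2+\sqrt{(z-\alpha)(z-\beta)}}{z}.
\end{equation}
Indeed, the right-hand side is analytic off $[\alpha,\beta]$, is $O(|z|^{-1/2})$ at $0$, and is $2q^2/z+O(z^{-2})$ at infinity. Cauchy's formula, with the contour collapsed onto $[\alpha,\beta]$, gives \eqref{cauchy}. Letting $z\to\infty$ shows that $\tau_q$ has mass one.

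Let $D(y)=y-(1-q^2)\log y-2q^2U_{\tau_q}(y)$. Taking real parts in \eqref{cauchy} and letting $z\to y>0$ from above, which is a locally uniform limit, we find
\[
  D'(y)=\frac{\Re\sqrt{(y-\alpha)(y-\beta)}}{y}.
\]
This is negative on $(0,\alpha)$, zero on $(\alpha,\beta)$, and positive on $(\beta,\infty)$. So $D$ is constant on $[\alpha,\beta]$ and strictly larger elsewhere.

To find the constant, put $y=|1+qe^{i\theta}|^2=\alpha+q(2+2\cos\theta)$ and average over $\theta$. The means of $y$ and $\log y$ are $1+q^2$ and $0$. By \eqref{arcsine}, the mean of $\log|y-s|$ is $\log q$ for every $s\in[\alpha,\beta]$. Hence the constant is $1+q^2-2q^2\log q$, which proves \eqref{mp}.
\end{proof}

\begin{theorem}\label{thm-op}
Let $K\subset\bb R$ be a non-polar compact set.
\begin{enumerate}[$(a)$]
\item For every weight $w\in L^1(\mu_K)$,
\[
  \liminf_{n\to\infty}[W_{2,n}(K,w)]^2\ge2S(K,w).
\]
\item If $R$ is admissible, $q=q(R)$, and $2n>d(R)$, then
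\begin{equation}\label{op}
  [W_{2,n}(K,R)]^2\ge(1+q^2)\,S(K,R)\ge\frac{2S(K,R)}{1+\sqrt{1-q^2}}.
\end{equation}
\item Suppose in $(b)$ that $K$ is regular and contains the zeros of $R$, so that $q=1$. Then $[W_{2,n}(K,R)]^2=2S(K,R)$ if and only if some polynomial $Q_n$ of degree $n$ satisfies \eqref{preimage}. When this happens, $P_n=T_{n,\sqrt R}$ and $Q_n$ is a real multiple of $P_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume $S(K,w)>0$, so that $\log w\in L^1(\mu_K)$. In \eqref{avg-asy} take $\rho=w$, $\nu=\tau_1$, $P=P_n$, and $t=\frac12\int wP_n^2\,d\mu_K$. The left-hand side is at most $0$ by \eqref{mp1}. Hence $[W_{2,n}(K,w)]^2\ge2e^{-\eps}S(K,w)$ for all $n>N$.

(b) Let $P\in\cP_n$, $t=S(K,R)\ca(K)^{2n}$, and $Y=RP^2/t$. By \eqref{basic} and \eqref{avg},
\[
  \int\log Y\,d\mu_K\ge0,\qquad \int U_{\tau_q}(Y)\,d\mu_K\ge\log q.
\]
Integrating \eqref{mp} with $y=Y$ therefore gives $\int Y\,d\mu_K\ge1+q^2$, which is the first inequality in \eqref{op}. The second holds because
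\[
  (1+q^2)\bigl(1+\sqrt{1-q^2}\,\bigr)\ge(1+q^2)(2-q^2)\ge2.
\]

(c) Now $t=\kappa$, and \eqref{mp1} and \eqref{avg} give
\begin{equation}\label{chain}
  \frac12\int Y\,d\mu_K-1\ge\int U_{\tau_1}(Y)\,d\mu_K=\int\Gamma(s\kappa)\,d\tau_1(s)\ge0.
\end{equation}
Suppose $[W_{2,n}(K,R)]^2=2S(K,R)$ and take $P=P_n$. Then equality holds throughout \eqref{chain}, so $Y\le4$ $\mu_K$-a.e.\ by \eqref{mp1}. As $\supp(\mu_K)=K$, this means $\|RP_n^2\|_K\le4\kappa$. Thus \eqref{cheb} is an equality, and Theorem~\ref{thm-cheb} yields \eqref{preimage}.

Conversely, assume \eqref{preimage} and take $P=T_{n,\sqrt R}$. By Theorem~\ref{thm-cheb}, $Q_n$ is a real multiple of $P$ and equality holds in \eqref{exact}. So $Y\le4$ on $K$ and $\Gamma=0$ a.e.\ on $[0,4\kappa]$. Both inequalities in \eqref{chain} are then equalities, and $\int Y\,d\mu_K=2$. Hence $P$ attains the bound in (b), and $P=P_n$.
\end{proof}

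The last expression in \eqref{op} is the bound of \cite[Theorem~4.2]{AZ24}. The middle one is strictly larger whenever $q<1$, and regularity of $K$ is not required for either.

\begin{corollary}\label{cor-op}
Under the assumptions of Corollary~\ref{cor-cheb},
\[
  [W_{2,n}(K,\rho)]^2\ge(1+q_0^2)\,S(K,\rho).
\]
\end{corollary}

\begin{proof}
For $P\in\cP_n$, \eqref{op} gives $\int R_kP^2\,d\mu_K\ge(1+q_0^2)S(K,\rho)\ca(K)^{2n}$. Let $k\to\infty$ and use dominated convergence.
\end{proof}

\begin{remark}
Corollary~\ref{cor-op} applies to the square of any weight \eqref{product}. It applies to the weight itself when the partial products agree on $K$ with rational functions. This recovers \cite[Theorem~4.3]{AZ24} in the situation covered by its proof, which applies the bound for rational weights to the partial products. Some such restriction is necessary, because the doubled $L^2$ bound can fail for the modulus of a rational function. For $w(x)=|x|$ on $K=[-1,1]$ we have $P_2(x)=x^2-\frac23$ and
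\[
  [W_{2,2}(K,w)]^2=\frac{128}{45\pi}<1=2S(K,w).
\]
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ach56} N.~I. Achieser, \emph{Theory of Approximation}, Ungar, New York, 1956.

\bibitem{Alp19} G.~Alpan, \emph{Szeg\H{o}'s condition on compact subsets of $\bb C$}, J. Approx. Theory \textbf{245} (2019), 130--136.

\bibitem{AZ20} G.~Alpan and M.~Zinchenko, \emph{Sharp lower bounds for the Widom factors on the real line}, J. Math. Anal. Appl. \textbf{484} (2020), 123729.

\bibitem{AZ24} G.~Alpan and M.~Zinchenko, \emph{Lower bounds for weighted Chebyshev and orthogonal polynomials}, Constr. Approx. (2025), doi:10.1007/s00365-025-09717-4. Statements and numbering are quoted from the preprint, arXiv:2408.11496.

\bibitem{AZ26} G.~Alpan and M.~Zinchenko, \emph{A four-way Szeg\H{o} theorem for $L^p$ extremal polynomials on subsets of $\bb R$}, arXiv:2608.17321.

\bibitem{Ber31} S.~Bernstein, \emph{Sur les polynomes orthogonaux relatifs \`a un segment fini}, J. Math. Pures Appl. \textbf{9} (1930), 127--177; \textbf{10} (1931), 219--286.

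\bibitem{CSYZ19} J.~S. Christiansen, B.~Simon, P.~Yuditskii, and M.~Zinchenko, \emph{Asymptotics of Chebyshev polynomials, II: DCT subsets of $\bb R$}, Duke Math. J. \textbf{168} (2019), 325--349.

\bibitem{CSZ25} J.~S. Christiansen, B.~Simon, and M.~Zinchenko, \emph{Bounds for weighted Chebyshev and residual polynomials on subsets of $\bb R$}, arXiv:2502.11424.

\bibitem{DZ26} R.~Dukes and M.~Zinchenko, \emph{Widom factors for Chebyshev and residual polynomials on semi-regular subsets of $\bb R$}, arXiv:2608.09884.

\bibitem{MP67} V.~A. Marchenko and L.~A. Pastur, \emph{Distribution of eigenvalues for some sets of random matrices}, Math. USSR-Sb. \textbf{1} (1967), 457--483.

\bibitem{NSZ21} G.~Novello, K.~Schiefermayr, and M.~Zinchenko, \emph{Weighted Chebyshev polynomials on compact subsets of the complex plane}, Oper. Theory Adv. Appl. \textbf{285}, Birkh\"auser, 2021, 357--370; arXiv:2508.08449.

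\bibitem{Ran95} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{ST97} E.~B. Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{Sch08} K.~Schiefermayr, \emph{A lower bound for the minimum deviation of the Chebyshev polynomial on a compact real set}, East J. Approx. \textbf{14} (2008), 223--233.

\bibitem{Smi24} A.~Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. (2) \textbf{200} (2024), 71--122; arXiv:2111.12660.

\bibitem{Wid69} H.~Widom, \emph{Extremal polynomials associated with a system of curves in the complex plane}, Adv. Math. \textbf{3} (1969), 127--232.

\end{thebibliography}
\end{document}
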